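\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition}{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{problem}{Problem}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\AH}{AH}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Gah}{\widehat{\mathbb G}_a}
\newcommand{\Z}{\mathbb Z}
\newcommand{\red}{\mathrm{red}}
\newcommand{\kb}{\bar k}

\title{Units in a tensor product over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

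\begin{document}
\maketitle

\section{Introduction}

Fix a field $k$. For a $k$-algebra $A$, write $\mu_A$ for the functor $B\mapsto(A\otimes_kB)^*$ on $k$-algebras, and for a $k$-scheme $S$ of finite type put $\mu(S)=\mu_{\Gamma(S)}$. A morphism $f:S\to T$ of such schemes gives a functor
\[Q=\Coker[\mu(T)\to\mu(S)],\]
where the cokernel is formed for each $B$ separately. The functor $\mu(S)$ is itself of this form: take $S\amalg\Spec k\to\Spec k$. Our subject is the structure of $Q$.

Jaffe \cite{J} calls a functor $F$ \emph{of type $(*)$} if there are exact sequences
\begin{gather*}
0\to R\to F\to I\to0,\tag{$\dag$}\\
0\to\Gm^r\times U\to R\to L\to0,\tag{$\dag\dag$}
\end{gather*}
with $U$ pseudoadditive, $I$ subnilpotent, and $L$ constant and finitely generated. (These terms are recalled below.) He calls $S$ \emph{geometrically stable} if the irreducible components of $S_\red$ are geometrically integral and have rational points. His main theorem \cite[4.4]{J} asserts that $Q$ is of type $(*)$ when $f$ is dominant and $S,T$ are geometrically stable. The remarks after it leave four points open: how far the hypothesis can be weakened, whether $I$ and $Q$ are fpqc sheaves, whether $U$ is additive, and whether $(\dag)$ splits for $\mu(S)$.

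We settle all four. The assertion itself needs a correction: as stated in the arXiv version, to which all our references are made, it fails over every field that is not algebraically closed (Example \ref{counter}).

Our first theorem (\ref{main}) replaces it by an equivalence, with no hypothesis on $k$, $S$ or $T$. For dominant $f$, the functor $Q$ is of type $(*)$ if and only if the nilpotent functions, the locally constant integer-valued functions, and the units modulo constants on $S_{\kb}$ are each generated by those coming from $S$ and from $T_{\kb}$. When this holds, $I$ and $Q$ are sheaves and $U$ is additive. It always holds after a finite extension of $k$. The theorem also gives a filtration of $Q$ which exists whether or not the conditions hold.

The second theorem (\ref{sheaf}) removes dominance. For arbitrary $f$, the functor $Q$ becomes a sheaf, or becomes of type $(*)$, after a finite extension of $k$ exactly when a simple condition on constants is satisfied. We also determine when $Q$ is a sheaf over $k$ itself, assuming that $\Gamma(S)_\red$ and $\Gamma(T)_\red$ are geometrically reduced. This covers all morphisms over a perfect field, and all morphisms of geometrically stable schemes over any field. Without that assumption we have no explicit criterion over $k$.

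The third theorem (\ref{splitting}) concerns $\mu(S)$. For geometrically stable $S$, the sequence $(\dag)$ can be chosen split whenever it exists, contrary to the expectation in \cite{J}. Over a perfect field the nilpotent part splits off for every $S$, and we identify it. It is a direct sum of formal additive groups in characteristic zero, and of formal Witt groups in characteristic $p$.

The positive results rest on a cross-section for the nilpotent part of $Q$, obtained from a vector space complement. The converse in the second theorem needs a fact of independent interest (Corollary \ref{deRham}): \emph{the functor $B\mapsto B_\red$ is not an fpqc sheaf, even in characteristic zero}. It is an fppf sheaf there, by a theorem of de Jong (\cite[2.2.18]{Bh}; see also \cite[Appendix A]{Ri}). The corresponding fpqc acyclicity of $\Gah$ is recorded as unknown in \cite{LM}, and our example disproves it.

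Among later results, the closest is that of Rosengarten \cite[2.1]{Rg}, who describes $\mu(S)$ on smooth test schemes for normal $S$ over any field. Proposition \ref{smooth} extends his description. Quotients of unit groups of finite-dimensional algebras are studied by Brion \cite[\S4]{Br} and Achet \cite[\S3.1]{A}, and Lemma \ref{additive} is known in that setting. Gonz\'alez-Avil\'es \cite{GA} extends Rosenlicht's unit theorem in another direction, to reduced base schemes.

\medskip
\noindent\textbf{Conventions.}
\begin{enumerate}
\item[(a)] Rings are commutative, $S$ and $T$ are nonempty, and $\otimes$ means $\otimes_k$. We fix separable and algebraic closures $k^s\subset\kb$, and write $A_K=A\otimes K$ and $\bar A=A\otimes\kb$. An algebra is \emph{connected} if its spectrum is.
\item[(b)] Functors are defined on $k$-algebras. Images, quotients and exactness are understood one algebra at a time. A \emph{sheaf} is a functor satisfying descent for all faithfully flat homomorphisms, and $F^+$ is the sheaf associated to $F$. A property holds \emph{over $K$} if it holds for the restriction to $K$-algebras. An abelian group also denotes its constant sheaf.
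\item[(c)] The functors we construct commute with finite products and filtered colimits. We may therefore test morphisms between them on finitely generated connected algebras.
\item[(d)] A $k$-algebra is \emph{subfinite} if it embeds in a finitely generated one. A finite affine cover shows that $\Gamma(S)=\Gamma(S,\mathcal O_S)$ is subfinite. A subfinite algebra $A$ has countable dimension and finitely many idempotents, and its nilradical $\Nil(A)$ is nilpotent.
\item[(e)] $A^0$ is the subalgebra of \emph{constants}, that is, of elements algebraic over $k$, and $\bar A^0$ means $(\bar A)^0$. We put $\Lambda(A)=A^*/(A^0)^*$. The group of locally constant maps $\Spec A\to\Z$ is $Z(A)$.
\item[(f)] For a vector space $V$, put $\widehat V(B)=V\otimes\Nil(B)$. This is a sheaf. Put $\widehat\mu_A=1+\widehat A$ and $U_A(B)=1+\Nil(A)\otimes B$.
\end{enumerate}

We use the following terms from \cite{J}. A functor to abelian groups is \emph{additive} if it has a finite filtration with quotients $B\mapsto V_i\otimes B$, for vector spaces $V_i$ of countable dimension. Its \emph{dimension} is $\sum\dim V_i$. It is \emph{pseudoadditive} if it has a finite left resolution by additive functors. Such functors have exact Amitsur complexes, and in particular are sheaves \cite[2.7 and its proof]{J}. A functor is \emph{nilpotent} if it is a sheaf vanishing on reduced algebras, and \emph{subnilpotent} if it embeds in a nilpotent functor. An extension of sheaves is a sheaf, so $R$ in $(\dag\dag)$ is always a sheaf.

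\section{Additive and nilpotent quotients}

We begin by naming the stronger form of type $(*)$ which we shall obtain.

\begin{definition}
A functor $F$ is of \emph{strict type $(*)$} if it has sequences $(\dag)$ and $(\dag\dag)$ with $U$ additive, and there are a vector space $V$ and a pointed morphism $\widehat V\to F$ such that the product map $R\times\widehat V\to F$ is an isomorphism of set-valued functors.
\end{definition}

In this case $I\cong\widehat V$ as a set-valued functor. Thus $I$ is nilpotent and $F$ is a sheaf.

\begin{lemma}\label{plus}
If $F$ is a sheaf over a field extension $K$ of $k$, then $F^+(B)$ is the equalizer of $F(B\otimes K)\rightrightarrows F(B\otimes K\otimes K)$, and $F=F^+$ over $K$.
\end{lemma}

\begin{proof}
As a functor of $B$, this is an equalizer of sheaves, hence a sheaf. It agrees with $F$ when $B$ is a $K$-algebra, and every algebra has a faithfully flat extension which is a $K$-algebra.
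\end{proof}

\begin{lemma}\label{inverse}
Let $h:\widehat V\to\widehat{V'}$ be given, on each finite-dimensional subspace of $V$, by a power series with coefficients in $V'$ and no constant term. If the linear part $h_1:V\to V'$ is bijective, then $h$ is an isomorphism of set-valued functors.
\end{lemma}

\begin{proof}
Let $J\subset\Nil(B)$ be a finitely generated ideal, so that $J$ is nilpotent. If $x,y\in V\otimes J$ agree modulo $J^m$, then $h(x)-h(y)\equiv h_1(x-y)$ modulo $J^{m+1}$. By induction, the map $V\otimes J/J^m\to V'\otimes J/J^m$ is bijective for every $m$. Now take $m$ large, and take the union over $J$.
\end{proof}

\begin{lemma}\label{section}
Let $C,D$ be subalgebras of a $k$-algebra $A$, and let $V$ be a vector space complement to $C+D$ in $A$. Then
\[(\mu_D/\mu_{C\cap D})\times\widehat V\to\mu_A/\mu_C,\qquad(g,v)\mapsto g(1+v),\]
is injective, and its image is the image of $\mu_D\widehat\mu_A$.
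\end{lemma}

\begin{proof}
Put $E=C\cap D$, so that $\mu_E=\mu_C\cap\mu_D$. Write $C=E\oplus C_1$ and $D=E\oplus D_1$. By Lemma \ref{inverse} we have
\begin{gather*}
\widehat\mu_C=\widehat\mu_E(1+\widehat C_1),\qquad\widehat\mu_D=\widehat\mu_E(1+\widehat D_1),\\
\widehat\mu_A=\widehat\mu_E(1+\widehat C_1)(1+\widehat D_1)(1+\widehat V),
\end{gather*}
with unique factorization in each case. Hence $1+\widehat V$ is a set of coset representatives for $\widehat\mu_C\widehat\mu_D$ in $\widehat\mu_A$. This gives the statement about the image.

Suppose that $g(1+v)=cg'(1+v')$ with $c\in\mu_C(B)$. Over $B_\red$ we have $g/g'=c$, and this element lies in $\mu_E(B_\red)$. Lift it to $e\in\mu_E(B)$, and replace $g',c$ by $g'e,c/e$. Then $g/g'\in\widehat\mu_D(B)$ and $c\in\widehat\mu_C(B)$. It follows that $v=v'$, and so $g/g'=c\in\mu_E(B)$.
\end{proof}

Let $A^\flat\subset A^0$ be the subalgebra spanned by the idempotents and the nilpotents of $A$. It consists of the elements killed by a nonzero polynomial which splits over $k$. Hence $C^\flat=C\cap A^\flat$ for a subalgebra $C$, and $A^\flat=A^0$ when $k=\kb$.

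\begin{lemma}\label{additive}
Let $C\subset A$ be subfinite algebras. Then $U_A/U_C$ is additive of dimension $\dim[\Nil(A)/\Nil(C)]$. Moreover
\[\mu_{A^\flat}/\mu_{C^\flat}\cong\Gm^r\times(U_A/U_C),\qquad r=\operatorname{rank}Z(A)-\operatorname{rank}Z(C).\]
\end{lemma}

\begin{proof}
For $j\ge1$ put $N_j=\Nil(C)+\Nil(A)^j$. Then $N_j\cdot N_j\subset N_{j+1}$. Thus $1+N_j\otimes B$ is a group, and $1+x\mapsto x$ is a homomorphism from it onto $(N_j/N_{j+1})\otimes B$ with kernel $1+N_{j+1}\otimes B$. Since $N_1=\Nil(A)$ and $N_j=\Nil(C)$ for large $j$, the first statement follows. For the second, use the natural decomposition $\mu_{A^\flat}=(Z(A)\otimes_\Z\Gm)\times U_A$. The map on first factors is a product of diagonal embeddings.
\end{proof}

\section{Units modulo constants}

From now on $A$ and $C$ are subfinite. We use two classical facts.

\begin{prop}\label{classical}
{\rm(a) (Roquette)} The algebra $A^0_\red=A^0/\Nil(A)$ is finite-dimensional, and $\Lambda(A)$ is free of finite rank.

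{\rm(b) (Rosenlicht)} If $k=\kb$ and $A,B$ are reduced and connected, then every unit of $A\otimes B$ has the form $a\otimes b$, with $a$ and $b$ units.
\end{prop}

For (a), see \cite[\S1]{GJRW} when $A$ is finitely generated. The statement passes to subalgebras $C\subset A$, since $C^0=C\cap A^0$ and $\Lambda(C)\subset\Lambda(A)$. For (b), see \cite{Ro} and \cite[4.1]{J}.

By (a), $A^0$ is a finite product of local rings with nilpotent maximal ideals. By Galois descent, its formation commutes with separable algebraic extensions of $k$. Let $E_A$ be the largest finite \'etale subalgebra of $A$. Its formation commutes with all field extensions.

\begin{definition}
The algebra $A$ is \emph{tame} if $A_\red$ is geometrically reduced. It is \emph{split} if it is tame and the inclusions $Z(A)\subset Z(\bar A)$ and $\Lambda(A)\subset\Lambda(\bar A)$ are equalities.
\end{definition}

If $A$ is tame, then so are its subalgebras, $A^0=E_A\oplus\Nil(A)$, and $(A_K)^0=A^0\otimes K$ for every algebraic extension $K$. If $A$ is split, then $A^0=A^\flat$.

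Every $A$ becomes split over a finite extension of $k$. Indeed, $Z(\bar A)$ and $\Lambda(\bar A)$ are finitely generated. Also, if $A\subset A'$ with $A'$ finitely generated, then $\Nil(\bar A')$ is a finitely generated ideal, so $A'$ and $A$ become tame over a finite extension.

\begin{lemma}\label{units}
Let $B$ be finitely generated and reduced, with $B^0=k$. Suppose that {\rm(a)} $A$ is tame, or that {\rm(b)} $B$ is geometrically reduced and has a rational point. Then $\mu_A(B)=A^*\mu_{A^0}(B)$.
\end{lemma}

\begin{proof}
Since $E_B=k$, the algebra $\bar B$ is connected. Let $u\in\mu_A(B)$.

(a) As $U_A\subset\mu_{A^0}$, we may assume that $A$ is reduced, and then that it is connected. Now $A^0$ is a finite separable field extension of $k$. Replacing $k$ by $A^0$ and $B$ by $A^0\otimes B$, we may assume that $\bar A$ is reduced and connected. Write $u=\sum a_j\otimes b_j$, with the $a_j$ linearly independent and the $b_j$ nonzero. The ring $\bar B_\red$ is an integral extension of $B$. By Proposition \ref{classical}(b), the $b_j$ are $\kb$-multiples of a single unit of $\bar B_\red$. Hence $b_1\in B^*$ and $b_j/b_1\in B^0=k$. So $u\in A^*B^*$.

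(b) Let $u_0\in A^*$ be the value of $u$ at a rational point of $\Spec B$. Apply Proposition \ref{classical}(b) to each connected factor of $\bar A_\red$. It shows that $u/u_0$ and its inverse lie in $\bar A^0\otimes B$. They also lie in $A\otimes B$, and therefore in $A^0\otimes B$.
\end{proof}

Put $\mu_A^\circ=\mu_{A^0}\widehat\mu_A$ and $\Pi_A=\mu_A/\mu_A^\circ$. A unit lies in $\mu_A^\circ(B)$ exactly when its reduction lies in $\mu_{A^0}(B_\red)$.

\begin{corollary}\label{components}
Let $A$ be tame, let $B$ be finitely generated and connected, and let $K$ be the field $(B_\red)^0$. Then
\[\Pi_A(B)=\Pi_A(B_\red)=\Pi_A(K)=\Lambda(A_K).\]
If $A$ is split, then $\Pi_A$ is the constant sheaf $\Lambda(A)$.
\end{corollary}

\begin{proof}
Units lift modulo nilpotents, which gives the first equality. For the rest, apply Lemma \ref{units}(a) over $K$, and note that $A_K^*\cap\mu_{A^0}(B_\red)=\mu_{A^0}(K)$. The last statement follows from $\Lambda(A)\subset\Lambda(A_K)\subset\Lambda(\bar A)$.
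\end{proof}

Let $L_A$ be the \'etale group scheme attached to the Galois module $\Lambda(A_{k^s})$.

\begin{prop}\label{smooth}
For every $A$ there is a natural filtration
\[U_A\subset\mu_{A^0}\subset R_A\subset\mu_A\]
such that $\mu_{A^0}/U_A=\mu_{A^0_\red}$, $R_A/\mu_{A^0}=L_A$, and $R_A(B)=\mu_A(B)$ for all geometrically reduced $B$. If $C\subset A$, then this filtration induces on $\mu_C$ the filtration attached to $C$.
\end{prop}

\begin{proof}
If $k=k^s$, let $R_A(B)$ consist of the units which lie in $A^*\mu_{A^0}(B_i)$ on each factor of some decomposition $B=B_1\times\dots\times B_n$. Then $R_A/\mu_{A^0}$ is the constant sheaf $\Lambda(A)$. In general, let $R_A(B)$ consist of the units which have this form after tensoring with $k^s$. Taking Galois invariants gives an exact sequence $0\to\mu_{A^0}\to R_A\to L_A$. The last map is onto at a finite separable extension $K$, by Hilbert's Theorem 90, since $\Pic(A^0\otimes K)=0$. Every point of $L_A$ with values in a connected algebra comes from such a $K$, so the map is onto. If $B$ is finitely generated and geometrically reduced, then Lemma \ref{units}(b) applies over $k^s$ to each connected factor of $B_{k^s}$. Thus $R_A(B)=\mu_A(B)$.

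Let $C\subset A$. Clearly $U_A\cap\mu_C=U_C$ and $\mu_{A^0}\cap\mu_C=\mu_{C^0}$. To prove that $R_A\cap\mu_C=R_C$, we may take $k=k^s$ and consider $u=ag\in\mu_C(B)$, where $a\in A^*$, $g\in\mu_{A^0}(B)$ and $B\ne0$. Then $g\in M\otimes B$, where $M=A^0\cap a^{-1}C$. As $g$ is a unit, the vector space $M$ lies in none of the finitely many maximal ideals of $A^0$. Since $k$ is infinite, $M$ contains a unit $m$ of $A^0$. Thus $am\in C$. In the same way $a^{-1}m'\in C$ for a unit $m'$ of $A^0$. The product $mm'$ is invertible in $k[mm']\subset C$, so $am\in C^*$. Finally $u/(am)\in\mu_{A^0}(B)\cap\mu_C(B)=\mu_{C^0}(B)$.
\end{proof}

\section{Functorial structure of the cokernel}

In this section and the next, $\phi:C\to A$ is a homomorphism of subfinite algebras. The case to keep in mind is $\Gamma(T)\to\Gamma(S)$, whose kernel is nilpotent if $f$ is dominant. Put
\[C'=\phi(C),\qquad Q=\Coker[\mu_C\to\mu_A],\qquad\Lambda_\phi=\Coker[\Lambda(\bar C)\to\Lambda(\bar A)].\]
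We write $\phi$ also for the maps it induces, and consider four conditions.
\begin{enumerate}
\item[{[0]}] $\phi(\bar C)\cap\bar A^0=\phi(\bar C^0)$.
\item[{[1]}] $\Nil(\bar A)=\Nil(A)\otimes\kb+\phi\Nil(\bar C)$.
\item[{[2]}] $Z(\bar A)=Z(A)+\phi Z(\bar C)$.
\item[{[3]}] The map $A^*\to\Lambda_\phi$ is surjective.
\end{enumerate}
Condition [0] holds if $\Ker\phi$ is nilpotent. The other three hold if $A$ is split.

Let $Q^\circ$ be the image of $\mu_A^\circ$ in $Q$, and put $\Pi=\Coker[\Pi_C\to\Pi_A]$. Then $Q/Q^\circ=\Pi$.

\begin{lemma}\label{neutral}
Suppose that $A,C$ are tame and that {\rm[0]} holds. Let $V$ be a complement to $C'+A^0$ in $A$. Then $G=\mu_{A^0}/\mu_{(C')^0}$ is a subgroup of $Q^\circ$, and $(g,v)\mapsto g(1+v)$ is a bijection $G\times\widehat V\to Q^\circ$.
\end{lemma}

\begin{proof}
By [0] and tameness, $C^0\to(C')^0$ is surjective. It is therefore a projection onto a direct factor followed by a quotient by a nilpotent ideal, so $\mu_{C^0}\to\mu_{(C')^0}$ is surjective. So is $\widehat\mu_C\to\widehat\mu_{C'}$. Hence $\phi(\mu_C^\circ)=\mu_{C'}^\circ=\mu_{C'}\cap\mu_A^\circ$. This means that $Q^\circ$ maps isomorphically onto the image of $\mu_A^\circ$ in $\mu_A/\mu_{C'}$. Apply Lemma \ref{section} to the subalgebras $C'$ and $A^0$.
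\end{proof}

\begin{lemma}\label{strict}
Suppose that {\rm(a)} $A,C$ are split and {\rm[0]} holds, or that {\rm(b)} $\phi$ is injective and {\rm[1]}, {\rm[2]}, {\rm[3]} hold. Then $Q$ is of strict type $(*)$, with $\Gm^r\times U=\mu_{A^\flat}/\mu_{(C')^\flat}$ and $L=\Lambda_\phi$.
\end{lemma}

\begin{proof}
Put $G=\mu_{A^\flat}/\mu_{(C')^\flat}$, and let $V$ be a complement to $C'+A^\flat$. In both cases we can represent each $\nu\in\Lambda_\phi$ by some $a_\nu\in A^*$, with $a_0=1$. We claim that
\begin{equation}\label{theta}
\theta:\Lambda_\phi\times G\times\widehat V\to Q,\qquad(\nu,g,v)\mapsto a_\nu g(1+v),
\end{equation}
is an isomorphism of set-valued functors. In case (a), $\Pi=\Lambda_\phi$ by Corollary \ref{components}, and the claim follows from Lemma \ref{neutral}.

In case (b), regard $C$ as a subalgebra of $A$. We first prove the claim over $\kb$, by applying case (a) to $\bar C\subset\bar A$. By [1] and [2] we have $\bar A^0=A^\flat\otimes\kb+\bar C^0$, so $V\otimes\kb$ is a complement to $\bar C+\bar A^0$. We must also check that over $\kb$ the subgroups $G\subset\mu_{\bar A^0}/\mu_{\bar C^0}$ of $Q$ are equal. For the torus factor this follows from [2]. For the other factor, let $B$ be a $\kb$-algebra. By [1], an element of $U_{\bar A}(B)$ can be written
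\[1+m+n=(1+m)\bigl(1+n(1+m)^{-1}\bigr),\]
with $m\in\Nil(\bar C)\otimes_{\kb}B$ and $n\in\Nil(A)\otimes B$. The first factor lies in $U_{\bar C}(B)$ and the second in $U_A(B)$, as required.

So $\theta$ is an isomorphism over $\kb$. Its source is a sheaf by Lemma \ref{additive}. By Lemma \ref{plus}, the composite of $\theta$ with $Q\to Q^+$ is an isomorphism. But $Q\to Q^+$ is injective, because $(A\otimes B)\cap(C\otimes\bar B)=C\otimes B$. This proves the claim.

Since $\widehat V(k)=0$, the claim shows that $Q(k)\to\Lambda_\phi$ has kernel $G(k)$. Hence the class of $a_\nu a_{\nu'}/a_{\nu+\nu'}$ lies in $G(k)$. It follows that $R=\theta(\Lambda_\phi\times G\times0)$ is a subgroup of $Q$, and is an extension of $\Lambda_\phi$ by $G$. Lemma \ref{additive} completes the proof.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field, and let $\phi:C\to A$ be a homomorphism of subfinite $k$-algebras with nilpotent kernel. For example, $\phi$ may come from any dominant morphism of $k$-schemes of finite type.
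\begin{enumerate}
\item[{\rm(a)}] The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $Q$ is of type $(*)$;
\item[{\rm(ii)}] $Q$ is of strict type $(*)$;
\item[{\rm(iii)}] conditions {\rm[1]}, {\rm[2]} and {\rm[3]} hold.
\end{enumerate}
In that case $Q$ is a sheaf, and one may take $I$ nilpotent, $L=\Lambda_\phi$, $r=\operatorname{rank}Z(A)-\operatorname{rank}Z(C)$, and $U$ additive of dimension $\dim[\Nil(A)/\phi\Nil(C)]$.
\item[{\rm(b)}] These conditions hold over some finite extension $K$ of $k$. The map $Q\to Q^+$ is injective, and its cokernel is killed by $[K:k]$.
\item[{\rm(c)}] In all cases there is a natural filtration $Q_1\subset Q_2\subset Q_3\subset Q$ in which $Q_1$ is additive,
\[Q_2/Q_1=\mu_{A^0_\red}/\mu_{C^0_\red},\qquad Q_3/Q_2=L_A/L_C,\]
and $Q/Q_3$ vanishes on geometrically reduced algebras.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{stable}
For a $k$-scheme $S$ of finite type, $\mu(S)$ is of type $(*)$ if and only if $\Gamma(S)$ is split. For a dominant morphism of geometrically stable schemes, $Q$ is of type $(*)$ if and only if {\rm[3]} holds. In both cases the type is then strict.
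\end{corollary}

\begin{proof}
For the first statement, apply the theorem to $k\to\Gamma(S)\times k$. If $S$ is geometrically stable, then $S_\red$ is geometrically reduced and the connected components of $S$ are geometrically connected, so [1] and [2] hold.
\end{proof}

\begin{example}\label{counter}
Geometric stability does not imply [3]. Suppose that $k\ne\kb$, and let $g\in k[x]$ be irreducible of degree $e>1$, with root $\alpha\in\kb$. Put
\[T=\mathbb P^1-\{g=0\},\qquad S=T-\{\infty\}=\Spec k[x,1/g].\]
Both are geometrically stable. At $\infty$, units on $S$ have order divisible by $e$, units on $T_{\kb}$ have order $0$, and the unit $x-\alpha$ on $S_{\kb}$ has order $-1$. So neither $\mu(S)$ nor $Q=\mu(S)/\mu(T)$ is of type $(*)$.

Moreover, $(x-\alpha\otimes1)/(x-1\otimes\alpha)$ is a unit on $T\times\Spec(\kb\otimes\kb)$. Thus the class of $x-\alpha$ in $Q(\kb)$ satisfies the descent condition but does not come from $Q(k)$. Both \cite[4.4]{J} and \cite[4.5]{J} therefore need a further hypothesis. The gap is in step [1] of the proof there: the sheaf called $F_A$ does not commute with extension of $k$. (A hypothesis like our [3] appears in \cite[\S1]{GJRW}, as a sufficient condition for injectivity on Picard groups.)
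\end{example}

\begin{proof}[Proof of Theorem \ref{main}]
Units, idempotents and nilpotents lift modulo a nilpotent ideal. We may therefore replace $C$ by $C'$ and assume that $C\subset A$.

(a) Lemma \ref{strict}(b) gives (iii)$\Rightarrow$(ii), and with Lemma \ref{additive} it gives the last sentence. Clearly (ii)$\Rightarrow$(i). Assume (i), and fix sequences $(\dag)$ and $(\dag\dag)$.

Every point of an additive functor is induced from a point with values in a polynomial ring in finitely many variables. This is clear for $B\mapsto V\otimes B$. It passes to an extension $0\to F'\to F\to F''\to0$ as follows. Given $x\in F(B)$, induce its image in $F''(B)$ from a polynomial ring $P_1$, and lift to $F(P_1)$. The error lies in $F'(B)$, and is induced from a polynomial ring $P_2$. Then $x$ is induced from $P_1\otimes P_2$. The property passes to quotients, so it holds for $U$.

Hence every point of $\Gm^r\times U\subset Q$ is induced from a point of $Q(P)$, for a ring $P=k[t_1^{\pm1},\dots,t_r^{\pm1},x_1,\dots,x_n]$. On each connected factor of $A_\red$, a unit of $A_\red\otimes P$ is a monomial in the $t_i$ with invertible coefficient. Thus $\mu_A(P)=A^*\mu_{A^\flat}(P)$. If $B$ is reduced and connected, then $Q(B)=R(B)$, and $R(k)$ maps onto $L(k)=L(B)$. We conclude that for all such $B$,
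\begin{equation}\label{generate}
\mu_A(B)=A^*\,\mu_{A^\flat}(B)\,\mu_C(B).
\end{equation}

Taking $B=\kb$ gives [3]. For any ring $D$, the degree is a natural surjection $D[x^{\pm1}]^*\to Z(D)$ which kills $D^*$. Applying it to \eqref{generate} with $B=\kb[x^{\pm1}]$ gives [2]. Similarly $u\mapsto u'(0)/u(0)$ is a natural surjection $D[x]^*\to\Nil(D)$ which kills $D^*$. Applying it with $B=\kb[x]$ gives [1].

(b) Any finite extension over which $A$ is split will do. Put $n=[K:k]$, and compute $Q^+$ by Lemma \ref{plus}. Injectivity follows from $(A\otimes B)\cap(C\otimes B_K)=C\otimes B$. An element of $Q^+(B)$ is represented by some $u\in\mu_A(B_K)$ with $i_1(u)=c\,i_2(u)$. Here $i_1,i_2:B_K\to B\otimes K\otimes K$ are the two inclusions, and $c\in\mu_C(B\otimes K\otimes K)$. Taking norms along $i_1$ gives $u^n=N(c)N_{K/k}(u)$, with $N(c)\in\mu_C(B_K)$ and $N_{K/k}(u)\in\mu_A(B)$.

(c) Take the images of $U_A$, $\mu_{A^0}$ and $R_A$, and use Proposition \ref{smooth} and Lemma \ref{additive}.
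\end{proof}

\section{Cokernels which are sheaves}

We now allow $\phi$ to have an arbitrary kernel. For $k[x]\to k[x]/(x^2)$, where [0] fails, one finds $Q(B)=B_\red$. So we must first decide whether this functor is a sheaf. In characteristic zero, the trace proves descent for finite free extensions. The next construction avoids the trace by writing a diagonal operator on an infinite-dimensional space as a sum of operators of square zero. That such sums exist is a phenomenon going back to Pearcy and Topping \cite{PT}.

\begin{lemma}\label{cover}
There are a reduced local $k$-algebra $P$, a homomorphism $\pi:P\to k[\delta]/(\delta^2)$, and an element $t\in P$ with $\pi(t)=\delta$, which have the following property. Put $B=\pi^{-1}(k)$. Then there are a faithfully flat $B$-algebra $B'$, an element $u\in B'$, and a $B$-algebra map $\rho:B'\to P$, such that $\rho(u)=t$ and $u-t$ is nilpotent in $B'\otimes_BP$.
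\end{lemma}

\begin{proof}
Let $V$ have basis $v_0,v_1,\dots$, and let $\Delta=\operatorname{diag}(-3,-1,-1,\dots)$. Let $\Delta_j$ act as $-(j+3)\operatorname{diag}(1,-1)$ on the span of $v_j,v_{j+1}$, and as zero on the other basis vectors. Then $\Delta=\sum_{j\ge0}\Delta_j$. The blocks with $j$ even are disjoint, and so are those with $j$ odd. The identity
\[\begin{pmatrix}1&0\\0&-1\end{pmatrix}=\begin{pmatrix}1&1\\-1&-1\end{pmatrix}+\begin{pmatrix}0&-1\\0&0\end{pmatrix}+\begin{pmatrix}0&0\\1&0\end{pmatrix}\]
therefore gives $\Delta=\xi_1+\dots+\xi_6$ with all $\xi_i^2=0$.

Let $P$ be the local ring at the origin of $k[x_1,\dots,x_6]/(x_ix_j:i\ne j)$. Put $\pi(x_i)=\delta$ for all $i$, and $t=x_1$. The endomorphism $\xi=\sum x_i\xi_i$ of $M=P\otimes V$ has square zero. Let $P[\epsilon]$ be a polynomial ring, acting on $M$ with $\epsilon$ acting as $\xi$. Make $P[\epsilon]\oplus M$ into a ring with $M^2=0$, and put
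\[P'=(P[\epsilon]\oplus M)/(\epsilon^2-v_0).\]
As $M$ kills $\epsilon^2-v_0$, the ideal here is $P[\epsilon]\cdot(\epsilon^2-v_0)$. So $P'$ is free over $P$ with basis $1,\epsilon,v_0,v_1,\dots$. We have $\epsilon^4=0$. Put $u=\epsilon+t$. Then
\begin{equation}\label{basis}
1,\ u,\ u^2,\ v_1,\ v_2,\ \dots
\end{equation}
is also a basis. After base change by $\pi$, the operator $\xi$ becomes $\delta\Delta$, and so for $i,j\ge1$ we get
\[u^3=\xi v_0+3\delta v_0=0,\qquad uv_j=\xi v_j+\delta v_j=0,\qquad v_iv_j=0.\]
Thus $\pi$ carries each structure constant of $P'$ in the basis \eqref{basis} to $0$ or $1$. All these constants therefore lie in $B$, and the $B$-span $B'$ of \eqref{basis} is a subring of $P'$. It is free over $B$, and $B'\otimes_BP=P'$. For $\rho$, restrict the map $P'\to P$ which kills $\epsilon$ and $M$.
\end{proof}

\begin{corollary}\label{deRham}
The element $u\otimes1-1\otimes u$ of $B'\otimes_BB'$ is nilpotent, but $u\notin B+\Nil(B')$. Hence, over any field, $B\mapsto B_\red$ is not a sheaf, and $\check H^1(B'/B,\Gah)\ne0$, where $\Gah(B)=\Nil(B)$.
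\end{corollary}

\begin{proof}
By flatness, $B'\otimes_BB'$ embeds in $B'\otimes_BB'\otimes_BP$, where both copies of $u$ agree with $t$ modulo nilpotents. If $u-b$ were nilpotent with $b\in B$, then applying $\rho$ would give $t=b$. But $t\notin B$.
\end{proof}

We need two more conditions on $\phi$.
\begin{enumerate}
\item[{[4]}] $\phi Z(\bar C)$ is a direct summand of the Galois module $Z(\bar A)$.
\item[{[5]}] For every finite extension $K\subset\kb$ of $k$, the diagram $Q(K)\to Q(\kb)\rightrightarrows Q(\kb\otimes_K\kb)$ is an equalizer.
\end{enumerate}

\begin{theorem}\label{sheaf}
Let $k$ be any field, and let $\phi:C\to A$ be any homomorphism of subfinite $k$-algebras.
\begin{enumerate}
\item[{\rm(a)}] The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] condition {\rm[0]} holds;
\item[{\rm(ii)}] $Q$ is of strict type $(*)$ over some finite extension of $k$;
\item[{\rm(iii)}] $Q$ is of type $(*)$ over $\kb$;
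\item[{\rm(iv)}] $Q$ is a sheaf over $\kb$.
\end{enumerate}
\item[{\rm(b)}] If $A$ and $C$ are tame, then $Q$ is a sheaf if and only if {\rm[0]}, {\rm[4]} and {\rm[5]} hold.
\item[{\rm(c)}] If $k$ is perfect, then $Q$ is a sheaf if and only if {\rm[0]} and {\rm[4]} hold and
\[\Lambda(\bar C)^{\mathcal G}\to\Lambda(\bar A)^{\mathcal G}\to\Lambda_\phi^{\mathcal G}\to0\]
is exact for every open subgroup $\mathcal G$ of $\Gal(\kb/k)$.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item[(i)] Let $Y$ be the image of $\pi_0(S_{\kb})$ in $\pi_0(T_{\kb})$. By duality, [4] says that $\Z[\pi_0(S_{\kb})]\to\Z[Y]$ has an equivariant section. This means that for each $y\in Y$, the orbits of the stabilizer of $y$ on the fiber over $y$ have sizes with greatest common divisor $1$. It is automatic for geometrically stable schemes.
\item[(ii)] The Galois group acts on the lattices in (c) through a finite quotient, so only finitely many sequences need to be checked.
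\item[(iii)] Tameness cannot be omitted in (b). Take $C=k$ and $A=k(\alpha)$, purely inseparable of degree $p$. Then $Q\subset Q^+$ and $Q^+(B)/Q(B)=\Ker[\Pic B\to\Pic(A\otimes B)]$. So [0], [4] and [5] hold. But this kernel is $\Z/p$ when $\Spec B$ is the complement in $\mathbb P^1$ of the closed point defined by $\alpha$.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{sheaf}]
(a) Lemma \ref{strict}(a) gives (i)$\Rightarrow$(ii), and (ii) implies (iii) and (iv). Assume (iii) or (iv). We may suppose that $k=\kb$. Let $a\in C'\cap A^0$, and use the notation of Lemma \ref{cover}.

The algebra $k[a]$ is finite-dimensional and $t$ is in the maximal ideal of $P$, so $1+at$ is a unit of $k[a]\otimes P$. Hence $1+au$ is a unit of $k[a]\otimes(B'\otimes_BP)$. This ring is a finite extension of $k[a]\otimes B'$, because $P=B+Bt$. So $1+au$ is a unit of $k[a]\otimes B'$. Let $y\in Q(B')$ be its class. By Corollary \ref{deRham}, the two images of $1+au$ over $B'\otimes_BB'$ have ratio in $\widehat\mu_{C'}=\phi(\widehat\mu_C)$. Thus $y$ satisfies the descent condition.

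Under (iv), $y$ comes from $Q(B)$. The same is true under (iii). Indeed, $1+au$ is induced from the unit $1+az$ over the reduced algebra obtained from $k[z]$ by inverting the norm of $1+az$. So $y\in R(B')$, and $R$ is a sheaf. Applying $\rho$, we obtain
\[1+at=h\,\phi(c),\qquad h\in\mu_A(B),\quad c\in\mu_C(P).\]
Since $P$ is reduced and connected, $c\in C^*\mu_{C^0}(P)$ by Corollary \ref{components}. Now apply $\pi$, which carries $B$ into $k$. We get
\[1+a\delta=h_0\,\phi(g_0+g_1\delta),\qquad h_0\in A^*,\quad g_0\in(C^0)^*,\quad g_1\in C^0.\]
Hence $a=\phi(g_1/g_0)$, which proves [0].

(b) By (a), condition [0] is necessary, so we assume it. Use the notation of Lemma \ref{neutral}, and put $X=Q/G$. By tameness, the formation of $G$, $Q^\circ$, $\Pi$ and $X$ commutes with algebraic extension of $k$. Over $\kb$ all four are sheaves, as is $Q$, and \eqref{theta} gives
\begin{equation}\label{X}
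\Pi=\Lambda_\phi,\qquad X\cong\Lambda_\phi\times\widehat V\qquad\text{over }\kb.
\end{equation}
So their associated sheaves are computed by Lemma \ref{plus}. We have
\[G=H\times(U_A/U_{C'}),\qquad H=\mu_{E_A}/\mu_{E_{C'}}.\]
The tori $\mu_{E_A}$ and $\mu_{E_{C'}}$ have cocharacter groups $Z(\bar A)$ and $Z(\bar C')$, and $Z(\bar C')=\phi Z(\bar C)$ by [0]. Thus [4] says that the homomorphism from $\mu_{E_A}$ to the quotient torus $H^+$ splits.

Suppose that $Q$ is a sheaf. Then [5] holds, and $H^+\subset G^+\subset Q$. Let $B$ be the coordinate ring of $H^+$. The universal point of $H^+(B)$ is the class of some $w\in\mu_A(B)$. The value of $w$ at the identity of $H^+$ lies in $\phi(C^*)$, so we may assume that it is $1$. Then $w\in\mu_{A^0}(B)$ by Lemma \ref{units}. Its component in $\mu_{E_A}(B)$ is a section $H^+\to\mu_{E_A}$ which preserves the identity. Such a morphism of tori is a homomorphism, so [4] holds.

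Conversely, assume [4] and [5]. Then $H$ is a direct factor of $\mu_{E_A}$, and $U_A/U_{C'}$ is additive. Hence $G$ and $Q^\circ$ are sheaves, and $\check H^1(\kb/k,G)=0$ by Hilbert's Theorem 90. From $0\to G\to Q\to X\to0$ we get, using only [0] and [4], that
\begin{equation}\label{onto}
Q^+(k)\to X^+(k)\quad\text{is surjective.}
\end{equation}
Compare the exact sequences
\[0\to Q^\circ\to Q\to\Pi\to0,\qquad0\to Q^\circ\to Q^+\to\Pi^+.\]
It suffices to show, for finitely generated connected $B$, that $\Pi(B)\to\Pi^+(B)$ is injective and that its image contains the image of $Q^+(B)$. Neither $\Pi(B)$ nor $\Pi^+(B)$ changes on passing to $B_\red$, so we may take $B$ reduced. The hypotheses persist under finite extension of $k$, so we may also replace $k$ by the field $B^0$. Then $\bar B$ is connected. We have $\Pi(B)=\Pi(k)$ by Corollary \ref{components}, and $\Pi^+(B)=\Pi^+(k)$ by \eqref{X}. By [5], $Q(k)=Q^+(k)$, so $\Pi(k)\to\Pi^+(k)$ is injective and has the same image as $Q^+(k)$. The map $Q^+\to\Pi^+$ factors through $X^+$. In view of \eqref{onto}, it remains to prove that $X^+(k)\to X^+(B)$ is surjective.

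Let $x\in X^+(B)\subset X(\bar B)$. By \eqref{X}, $x=(\nu,v)$ with $\nu\in\Lambda_\phi$ and $v\in V\otimes\Nil(\bar B)$. The coordinates of $v$ in a basis of $V$ generate a finite-dimensional $\kb$-subalgebra $D\subset\bar B$. Put $k_2=\kb\otimes\kb$, and let $i_1,i_2:\bar B\to B\otimes k_2$ be the inclusions, so that $i_1(x)=i_2(x)$. For $j=1,2$, apply \eqref{X} to $k_2$-algebras through the $j$th copy of $\kb$. It shows that for a $k_2$-subalgebra $D'\subset B\otimes k_2$, the point $i_j(x)$ comes from $X(D')$ if and only if $i_j(D)\subset D'$. Therefore $k_2\,i_1(D)=k_2\,i_2(D)$. By faithfully flat descent, $D=(D\cap B)\otimes\kb$. But $D\cap B\subset B^0=k$. So $v=0$, and $x$ comes from a point of $X(\kb)$. This point lies in $X^+(k)$, because $X(k_2)\to X(B\otimes k_2)$ is injective.

(c) Over a perfect field $A$ and $C$ are tame. Assume [0] and [4]. Let $K$ be a finite extension of $k$, and put $\mathcal G=\Gal(\kb/K)$. Since $\widehat V(\kb)=0$, we have $X^+(K)=\Pi^+(K)=\Lambda_\phi^{\mathcal G}$. By \eqref{onto} over $K$, the map $Q^+(K)\to\Pi^+(K)$ is surjective. So [5] holds at $K$ if and only if $\Pi(K)\to\Lambda_\phi^{\mathcal G}$ is bijective. By Proposition \ref{smooth}, $\Lambda(A_K)=\Lambda(\bar A)^{\mathcal G}$, and likewise for $C$. Thus $\Pi(K)$ is the cokernel of $\Lambda(\bar C)^{\mathcal G}\to\Lambda(\bar A)^{\mathcal G}$, and (c) follows from (b).
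\end{proof}

\section{Splitting off the nilpotent part}

In characteristic zero put $\Phi=\Gah$. In characteristic $p$ put $\Phi=\widehat W$, where $\widehat W(B)\subset W(B)$ is the group of $p$-typical Witt vectors whose components are nilpotent and almost all zero. We use two standard facts about this group (\cite{C}, \cite[\S37.5]{H}). Let $\AH(x)=1+x+\cdots$ be the Artin--Hasse exponential, and let $D$ be a ring of characteristic $p$. First, for $a\in D$ the formula $w\mapsto\prod_j\AH(a^{p^j}w_j)$ defines a homomorphism $\widehat W\to\Gm$ over $D$. Second, the group of all homomorphisms $\widehat W\to\Gm$ over $D$ is isomorphic to $W(D)$, naturally in $D$. If $D$ is a $k$-algebra, these are the same as the homomorphisms $\widehat W\to\mu_D$ over $k$, since both are given by the same power series with coefficients in $D$.

\begin{theorem}\label{splitting}
Let $A$ be a subfinite $k$-algebra.
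\begin{enumerate}
\item[{\rm(a)}] If $k$ is perfect, then $R_A$ has a complement in $\mu_A$ isomorphic to $\Phi^{\oplus d}$. Here $d=0$ if $A=A^0$, and $d=\aleph_0$ otherwise.
\item[{\rm(b)}] If $k$ is arbitrary and $A$ is tame, then $\mu_A\to\mu_{A_\red}$ has a section which is a homomorphism. Thus $\mu_A\cong U_A\times\mu_{A_\red}$.
\item[{\rm(c)}] If $S$ is geometrically stable and $\mu(S)$ is of type $(*)$, then
\[\mu(S)\cong\Gm^r\times U\times\Z^n\times I\]
as functors to abelian groups, with $U$ additive and $I$ nilpotent.
\end{enumerate}
\end{theorem}

\begin{remarks}\
\begin{enumerate}
\item[(i)] For $A=k[x]$, part (a) is the classical decomposition of the formal group of big Witt vectors. The splitting for reduced $S$ in (c) is noted in \cite{J}.
\item[(ii)] Over an imperfect field, the rational points in (c) cannot be omitted. Let $k=\mathbb F_2(a,b)$ and $A=k[x,y]/(y^2+ax^2+x+b)$. Then $\bar A$ is a polynomial ring, so $A$ is split and $R_A=\Gm$. A homomorphic retraction $\mu_A\to\Gm$ would induce on tangent spaces a linear map $\lambda:A\to k$ with $\lambda(1)=1$. If $\epsilon_1^2=\epsilon_2^2=0$, then $(\epsilon_1+\epsilon_2)^2=0$ and
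\[(1+z\epsilon_1)(1+z\epsilon_2)=\bigl(1+z(\epsilon_1+\epsilon_2)\bigr)(1+z^2\epsilon_1\epsilon_2).\]
This forces $\lambda(z^2)=\lambda(z)^2$, so $(\lambda x,\lambda y)$ would be a rational point. There is none: for $x,y\in k$, the degree in $b$ of $y^2+ax^2+x$ is even if it is positive.
\end{enumerate}
\end{remarks}

\begin{proof}[Proof of Theorem \ref{splitting}]
(a) By Proposition \ref{smooth}, the map $R_A(B)\to R_A(B_\red)=\mu_A(B_\red)$ is surjective with kernel $\widehat\mu_{A^0}(B)$. So it is enough to find a complement $\Phi^{\oplus d}$ to $\widehat\mu_{A^0}$ in $\widehat\mu_A$. If $A\ne A^0$, then $A/A^0$ has dimension $\aleph_0$, since the positive powers of a transcendental element are linearly independent modulo $A^0$. In characteristic zero, we can therefore take $\exp(\widehat V)$, where $A=A^0\oplus V$.

Suppose that the characteristic is $p$. Embed $A$ in a finitely generated algebra $A'$, and choose a normal projective model for the function field of each irreducible component of $\Spec A'_\red$. For $a\in A$, let $\deg a\ge0$ be the largest order of a pole of $a$ along a prime divisor of one of these models. Then $\deg(a^m)=m\deg a$, and $\deg a=0$ exactly when $a\in A^0$. The sets $A_{\le n}=\{a:\deg a\le n\}$ are vector subspaces.

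For $n\ge1$ put $M_n=A_{\le n}/A_{\le n-1}$. The $p$th power map induces a semilinear injection $M_n\to M_{pn}$. Since $k$ is perfect, it carries a basis to a basis of a subspace. In each $M_n$ choose a complement to the image of $M_{n/p}$, understood as zero if $p\nmid n$. Choose bases of these complements, and lift them to a family $(a_i)$ in $A$. Then the elements $a_i^{p^j}$, with $j\ge0$, form a basis of $A/A^0$. If $\deg a>0$, the numbers $\deg(a^m)$ have infinitely many different prime-to-$p$ parts. So the family $(a_i)$ has cardinality $d$.

Now consider the homomorphism
\[\widehat\mu_{A^0}\times\widehat W^{\oplus d}\to\widehat\mu_A,\qquad\bigl(1+z,(w_{ij})\bigr)\mapsto(1+z)\prod_{i,j}\AH(a_i^{p^j}w_{ij}).\]
Its linear part $z+\sum a_i^{p^j}w_{ij}$ is bijective. By Lemma \ref{inverse} it is an isomorphism.

(b) Put $F=\mu_{A_\red}$. By induction along the powers of $\Nil(A)$, it suffices to prove the following: if $J$ is an ideal of square zero in a $k$-algebra $D$, then every homomorphism $\sigma:F\to\mu_{D/J}$ lifts to a homomorphism $F\to\mu_D$.

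Since $A$ is tame, (a) shows that $F\cong\Gm^r\times\Z^n\times\Phi^{\oplus d}$ over $\kb$. The groups of homomorphisms over $\kb$ from $\Gm$, $\Z$ and $\Phi$ to $\mu_{\bar D}$ are respectively $Z(\bar D)$, $\bar D^*$, and either $\bar D$ (in characteristic zero, by the exponential) or $W(\bar D)$. Each maps onto the corresponding group for $\bar D/\bar J$. So $\sigma$ has a lift $\tau$ over $\kb$.

Choose a $k$-linear map $\lambda:\kb\to k$ with $\lambda(1)=1$. For $x\in F(B)$ we have $\tau(x)\in D\otimes B\otimes\kb$. Put
\[\sigma'(x)=(1\otimes1\otimes\lambda)\,\tau(x)\in D\otimes B.\]
This is natural in $B$. If $y\in\mu_D(B)$ is any lift of $\sigma(x)$, then $\tau(x)=y(1+z)$ with $z\in J\otimes B\otimes\kb$, and $\sigma'(x)=y(1+\lambda z)$. So $\sigma'(x)$ is a unit lifting $\sigma(x)$. With the same notation for a second point $x'$, we have $\tau(xx')=yy'(1+z+z')$, as $J^2=0$. Hence $\sigma'(xx')=\sigma'(x)\sigma'(x')$.

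(c) By Corollary \ref{stable}, $A=\Gamma(S)$ is split. Evaluation at one rational point on each connected component gives $A_\red=k^r\oplus\mathfrak m$, with $\mathfrak m$ an ideal. Then $I=1+\widehat{\mathfrak m}$ is a nilpotent subgroup, and $\mu_{A_\red}^\circ=\Gm^r\times I$. By Corollary \ref{components}, lifting a basis of $\Lambda(A)\cong\Z^n$ gives $\mu_{A_\red}\cong\Gm^r\times I\times\Z^n$. Now apply (b) and Lemma \ref{additive}.
\end{proof}

\begin{problem}
Find an explicit criterion for $Q$ to be a sheaf over $k$ when $k$ is imperfect and $A$ or $C$ is not tame.
\end{problem}

\end{document}
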